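\documentclass{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\setenumerate{label=$(\roman*)$,itemsep=3pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\supp}{supp}

\title[Regularization by infinite Darboux chains]{Regularization of arbitrary singular endpoints by infinite Darboux chains}
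\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite singular endpoint of a Schr\"odinger differential expression can be made regular by a convergent infinite sequence of Darboux transforms. The potential only has to be real and locally square integrable, whereas finite sequences reach the limit circle case only if the regularization index is finite. In the nonoscillatory case the singularity turns into a boundary condition given by a Herglotz function of the spectral parameter, and we prove that the functions which arise are exactly those of type zero. We also determine the critical growth of the sequences which bring inverse power potentials to the limit circle case. Finally, we give necessary and sufficient conditions for Weyl asymptotics, answering a question of Piorkowski and Stanfill.
\end{abstract}

\maketitle

\section{Introduction}

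Weyl's alternative divides the endpoints of a Schr\"odinger differential expression
\begin{equation*}
\tau=-\frac{d^2}{dx^2}+q(x),\qquad x\in(a,b)\subseteq\R,
\end{equation*}
into two classes, limit circle and limit point. A Darboux transform replaces $q$ by $q-2(\ln\psi)''$, where the seed function $\psi$ is a positive solution of $\tau\psi=E\psi$. It barely changes the spectrum, but it can move an endpoint from one class to the other. Piorkowski and Stanfill \cite[Thm.~9.2]{PS} determined how far this goes. Finitely many transforms bring a nonoscillatory endpoint to the limit circle case if and only if the resolvent near that endpoint is of trace class and their regularization index $\ell_a$ is finite. The index is already infinite for $q(x)=x^{-4}$, and it is not even defined if the endpoint produces essential spectrum.

Our aim is to show that these restrictions disappear once infinite chains of transforms are admitted. We use Weyl solutions as seed functions, at energies $-\ka_j^2$ which satisfy the M\"untz condition
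\begin{equation}\label{Muntz}
0<\ka_1\le\ka_2\le\dots,\qquad \sum_{j=1}^\infty\frac1{\ka_j}<\infty .
\end{equation}
For $q\in L^2_{loc}$ such a chain always converges, and it can be inverted (Theorem \ref{ThmConv}). Our main result is that \emph{every finite nonoscillatory endpoint is made regular by a suitable chain}: the limiting potential is square integrable up to the endpoint (Theorem \ref{ThmReg}). There is no hypothesis on the growth of $q$ or on the nature of the spectrum. With complex conjugate pairs of energies the same holds for oscillatory endpoints (Theorem \ref{ThmOsc}).

The singularity reappears in the regular problem as a boundary condition
\begin{equation}\label{BC}
y'(a)=\mu(z)y(a),
\end{equation}
where $-\mu$ is a Herglotz function of the spectral parameter. Cutting off a neighborhood of $a$ would also produce such a condition, but it would hide a piece of the interval in $\mu$. In our case the interval is unchanged and $\mu$ has \emph{type zero}: no other function of the same kind is exponentially close to it. We prove the converse too. Every condition \eqref{BC} of type zero, for every regular potential, comes from a limit point endpoint (Theorem \ref{ThmType}). Thus, up to Darboux chains, \emph{finite nonoscillatory limit point endpoints and boundary conditions of type zero are the same objects}.

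The density which a chain needs in order to reach the limit circle case takes over the role of $\ell_a$. Theorem \ref{ThmCrit} expresses this in terms of a M\"untz approximation problem. For potentials comparable to $x^{-s}$, $s>2$, the critical growth is $\ka_j\asymp j^{s/(s-2)}$, so the single value $\ell_a=\infty$ splits into a continuum of classes. We also find that the eigenvalue counting function is, up to $o(\sqrt\la)$, the Weyl term plus the number of poles of $\mu$ (Theorem \ref{ThmCount}). Corollary \ref{CorWeyl} then characterizes Weyl asymptotics, as asked in \cite[Open Problem 9.7]{PS}.

\medskip

Finite chains go back to Crum \cite{Cr}; see \cite{De}, and \cite{KST2} for singular endpoints. Guliyev \cite{Gu1,Gu2} showed that they exchange inverse square singularities with boundary conditions given by rational Herglotz functions. His work and \cite{PS} are the closest predecessors of ours. Limit circle endpoints were regularized by Niessen and Zettl \cite{NZ}, and the spectral theory of endpoints of finite index was developed by Langer and Woracek \cite{LW}. For stronger singularities there are expansion theorems \cite{GZ,KST1} and a theory of entire solutions \cite{FPS,Ko}, but we know of no earlier reduction to a regular problem on the same interval.

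Transforms with Weyl solutions as seeds are McKean's additions \cite{Mc}. That they act like small translations at large negative energies is familiar from the KdV equation, where infinite chains also occur as limits of solitons \cite{GKZ}. We make this principle quantitative and local. A long block of transforms translates the singularity out of the interval, except for a remainder extremely close to the endpoint, and the next block removes that remainder. The notion of type is due to Krein (see \cite{DM}), and the products of $\sinc$ functions used below are the classical multipliers from the theory of quasianalytic classes.

There are two limitations. We assume $q\in L^2_{loc}$, while \cite{PS} allows $q\in L^1_{loc}$. Moreover, a chain regularizes one endpoint and in general makes the other one more singular.

\medskip

The sections have the following content:
\begin{itemize}[leftmargin=*]
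\item Section \ref{SectPairs} describes how Darboux transforms act on boundary conditions.
\item Section \ref{SectConv} proves convergence and invertibility of infinite chains.
\item Section \ref{SectReg} contains the regularization theorems.
\item Section \ref{SectType} identifies the resulting boundary conditions.
\item Section \ref{SectDens} studies how dense a chain has to be.
\item Section \ref{SectWeyl} treats the spectrum and Weyl asymptotics.
\item Section \ref{SectEx} gives examples, and Appendix \ref{App} proves the main local estimate.
\end{itemize}

\section{Weyl pairs and Darboux transforms}\label{SectPairs}

\begin{hypothesis}\label{Hyp}
Let $(a,b)\subseteq\R$ and $\tau=-d^2/dx^2+q$, where $q\in L^2_{loc}((a,b))$ is real-valued.
\end{hypothesis}

Put $\Omega=\C\setminus[0,\infty)$. Let $\cN$ be the set of functions holomorphic in $\Omega$ which are real on $(-\infty,0)$ and have nonnegative imaginary part in the upper half-plane. We use two standard consequences of the Herglotz representation.
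\begin{enumerate}[label=(N\arabic*)]
\item If a sequence in $\cN$ converges pointwise on the upper half-plane, with values in the Riemann sphere, then either the limit is identically $\infty$, or it lies in $\cN$ and the convergence is locally uniform in $\Omega$.
\item If $f\in\cN$ is positive on $(-\infty,0)$, then $f(z)=c+\int_{[0,\infty)}(\la-z)^{-1}d\nu(\la)$ with $c\ge0$, $\nu\ge0$. Hence $(z-E)f\in\cN$ for $E<0$, and $\re(\ka f(-\ka^2))>0$ for $\re\ka>0$.
\end{enumerate}

Darboux transforms can make a boundary condition depend on $z$. We therefore record the conditions at both endpoints through the logarithmic derivatives of the solutions which satisfy them.

\begin{definition}\label{DefSys}
Assume Hypothesis \ref{Hyp}. Two functions $M_\pm\colon\Omega\times(a,b)\to\C$ form a \emph{Weyl pair}, and $S=(q,M_+,M_-)$ is a \emph{system}, if
\begin{enumerate}
\item $M_\pm'=q-z-M_\pm^2$ on $(a,b)$ for every $z\in\Omega$;
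\item $\pm M_\pm(\,\cdot\,,x)\in\cN$ for every $x$;
\item $M_+(z,x)<M_-(z,x)$ for $z<0$.
\end{enumerate}
The system is \emph{strict} if this remains true with $[0,\infty)$ replaced by $[\la_*,\infty)$, and $z<0$ by $z<\la_*$, for some $\la_*>0$. Systems \emph{converge} if their potentials converge in $L^2_{loc}((a,b))$ and their Weyl pairs converge locally uniformly.
\end{definition}

If $M_-=y'/y$ and $\im z>0$, the Lagrange identity and $(ii)$ give
\begin{equation}\label{L2}
\im z\int_a^x|y|^2\le-|y(x)|^2\im M_-(z,x).
\end{equation}
So $M_-(\,\cdot\,,x)$ is nonconstant and $y$ is square integrable near $a$. Letting $\im z\to0$ extends the latter to real points of holomorphy. The same holds for $M_+$ at $b$.

Suppose that $\tau$ is nonoscillatory at both endpoints. After adding a constant to $q$, its Friedrichs realization $H$ satisfies $\inf\sigma(H)>0$, and we always make this normalization. The solutions satisfying the conditions of $H$ at $b$ and at $a$ then define a strict system, the \emph{Friedrichs system}. For $z\le0$ they are the principal solutions at $b$ and at $a$.

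\begin{lemma}\label{LemLC}
Let $S$ be a strict system. Then $\tau$ is in the limit circle case at $a$ if and only if there is a system $(q,M_+,\wt M_-)$ with $\wt M_-\ne M_-$.
\end{lemma}
\begin{proof}
Sufficiency follows from \eqref{L2}. In the limit circle case, let $u>0$ be the solution of $\tau u=0$ with $u'/u=M_+(0,\,\cdot\,)$. Define $\wt M_-$ by the self-adjoint condition $W(y,u)(a)=0$. As $u>0$, the problem on $(a,x)$ with this condition and the Dirichlet condition at $x$ has positive spectrum. Hence $(i)$ and $(ii)$ hold. Finally $\wt M_-(0,x)=M_+(0,x)<M_-(0,x)$, and monotonicity in $z$ gives $(iii)$.
\end{proof}

We call $a$ \emph{regular} if it is finite and $q\in L^2((a,c))$ for $c<b$. A \emph{boundary function} is a function $\mu$ with $-\mu\in\cN$, or $\mu\equiv\infty$ (the Dirichlet condition). At a regular endpoint every system has the boundary function $\mu=M_-(\,\cdot\,,a)$, by (N1). Conversely, given $q$ and $M_+$, every boundary function with $\mu>M_+(\,\cdot\,,a)$ on $(-\infty,0)$ defines a system through \eqref{BC}. Indeed, the inequalities $\im M_-\le0$ for $\im z>0$ and $M_->M_+$ for $z<0$ propagate to the right.

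For $\ka>0$ put $E=-\ka^2$ and $t=M_\pm(E,\,\cdot\,)$. The Darboux transform $D_\ka^\pm S=(\wh q,\wh M_+,\wh M_-)$ with \emph{node} $\ka$ is given by
\begin{equation}\label{Step}
\wh q=q-2t'=2t^2+2E-q,\qquad \wh M=-t+\frac{E-z}{M-t},\quad M\in\{M_+,M_-\}.
\end{equation}
It is induced by the map $y\mapsto\wh y=\ka^{-1}(y'-ty)$ on solutions of $\tau y=zy$. With $v=t+\ka$, this map sends $(y,y')^T$ to $(\wh y,\wh y\,')^T$ by the matrix
\begin{equation}\label{B}
B(z,x)=I+\begin{pmatrix}-v/\ka&1/\ka\\ -2v+(v^2-z)/\ka&-v/\ka\end{pmatrix},\qquad\det B=1+\frac z{\ka^2}.
\end{equation}
For any two functions $M$, $L$ transformed with the same $t$ we have
\begin{equation}\label{Diff}
\wh M-\wh L=\frac{(z-E)(M-L)}{(M-t)(L-t)}.
\end{equation}

\begin{lemma}\label{LemStep}
The maps $D_\ka^\pm$ take $($strict$)$ systems continuously to $($strict$)$ systems. They all commute, and $D_\ka^-$ is the inverse of $D_\ka^+$.
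\end{lemma}
\begin{proof}
By reflection it suffices to treat $D_\ka^+$. The function $(M_+-t)/(z-E)$ belongs to $\cN$ and has no zeros in $\Omega$, so $\wh M_+\in\cN$. For $z\le E$ we have $M_-(z)\ge M_-(E)>t$, and for $E\le z<0$ we have $M_-(z)>M_+(z)\ge t$. Thus (N2) applies to $1/(M_--t)$ and gives $-\wh M_-\in\cN$. Property $(iii)$ follows from \eqref{Diff}. The strict case is identical, and continuity is clear from \eqref{Step}.

Since $\wh M_-(E)=-t$, formula \eqref{Step} shows that $D_\ka^-D_\ka^+S=S$. Two steps $D^+$ with different nodes and seeds $\psi_1,\psi_2$ map $y$ to $(\ka_1\ka_2)^{-1}W(\psi_1,\psi_2,y)/W(\psi_1,\psi_2)$, see \cite{Cr}. This expression is symmetric, so the steps commute, and so do their inverses.
\end{proof}

\begin{remark}\label{RemLP}
If the seed $\psi$ is principal at an endpoint, then $1/\psi$ solves $\wh\tau y=Ey$ and is not square integrable there. Hence $\wh\tau$ is in the limit point case at that endpoint. In particular, if steps $D^+$ are applied successively to a Friedrichs system, each seed is the principal solution at $b$ of the current expression.
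\end{remark}

\section{Convergence of infinite Darboux chains}\label{SectConv}

A sequence $\La=(\ka_j)$ satisfying \eqref{Muntz} will be called a \emph{M\"untz sequence}. We put
\begin{equation*}
F_\La(z)=\prod_{j=1}^\infty\Big(1+\frac z{\ka_j^2}\Big),
\end{equation*}
so that $F_\La(k^2)$ has exponential type zero in $k$.

For large nodes a Darboux transform is almost linear. For $|\arg\ka|\le\pi/4$ define
\begin{equation*}
R_\ka f(x)=\int_0^\infty e^{-2\ka s}f(x+s)\,ds,\qquad U_\ka=4\ka R_\ka-I .
\end{equation*}
These operators act on every space $L^2((\alpha,\infty))$, $\alpha\ge-\infty$. On $L^2(\R)$, $U_\ka$ is the Fourier multiplier $(2\ka+i\xi)/(2\ka-i\xi)$, which is unitary for $\ka>0$. By dominated convergence,
\begin{equation}\label{Transl}
(U_{N/\delta})^Nf\to f(\,\cdot+\delta)\quad\text{in }L^2(\R)\text{ as }N\to\infty,\qquad\delta>0 .
\end{equation}

\begin{lemma}\label{LemLin}
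There are absolute constants $c_0,C>0$ with the following property. Let $|\arg\ka|\le\pi/4$ and let $f\in L^2((\alpha,\infty))$ be complex-valued with $\|f\|_2\le c_0|\ka|^{3/2}$. Then $t'=f+\ka^2-t^2$ has a solution $t=-\ka+v$ with $v\in H^1((\alpha,\infty))$, real if $f$ and $\ka$ are real, such that
\begin{equation*}
|\ka|\,\|v\|_2+|\ka|^{1/2}\|v\|_\infty\le C\|f\|_2,\qquad
\|f-2t'-U_\ka f\|_2\le C|\ka|^{-3/2}\|f\|_2^2 .
\end{equation*}
\end{lemma}
\begin{proof}
We solve $v=R_\ka(v^2-f)$. In the norm $\|v\|_*=|\ka|\|v\|_2+|\ka|^{1/2}\|v\|_\infty$ we have $\|R_\ka g\|_*\le C\|g\|_2$ and $\|v_1v_2\|_2\le|\ka|^{-3/2}\|v_1\|_*\|v_2\|_*$. The contraction principle gives $v$ and the first bound. Since $2(R_\ka g)'=(U_\ka-I)g$, we have $f-2v'=U_\ka f-(U_\ka-I)v^2$, which gives the second bound.
\end{proof}

The next lemma extends this to a whole block of steps and makes it local. Its constants do not depend on the behavior of the system outside $(\alpha,\beta)$.

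\begin{lemma}\label{LemBlock}
There is an absolute constant $C_0$, and for every $A>0$ there are $K_A$ and $C_A$, such that the following holds. Let $S$ be a system, $[\alpha,\beta]\subset(a,b)$, and let $f\in L^2(\R)$ be real with $\|f\|_2\le A$ and $f=q$ on $(\alpha,\beta)$. Let $K\ge K_A$, $\ka_1,\dots,\ka_N\in[K,2K]$, and suppose that
\begin{equation*}
\delta=\sum_{j=1}^N\ka_j^{-1}\le1,\qquad \beta'=\beta-C_0\delta-K^{-1/2}>\alpha .
\end{equation*}
Let $q_n$ be the potential of $D^+_{\ka_n}\cdots D^+_{\ka_1}S$, and let $v_n$ be the function $v$ of the $n$th step. Then, for $1\le n\le N$,
\begin{equation*}
\|q_n-U_{\ka_n}\cdots U_{\ka_1}f\|_{L^2((\alpha,\beta'))}\le C_AK^{-1/2},\qquad
\|v_n\|_{L^2((\alpha,\beta'))}\le C_A/\ka_n .
\end{equation*}
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{App}.
\end{proof}

\begin{theorem}\label{ThmConv}
Let $S$ be a system and $\La$ a M\"untz sequence.
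\begin{enumerate}
\item The systems $D^\pm_{\ka_n}\cdots D^\pm_{\ka_1}S$ converge to a system $D_\La^\pm S$, which is strict if $S$ is.
\item For the sign $+$, the products $P_n=B_n\cdots B_1$ of the matrices \eqref{B} converge locally uniformly to a matrix $P_\La(z,x)$, real entire in $z$, with determinant $F_\La(z)$. The M\"obius map given by $P_\La$ takes the Weyl pair of $S$ to that of $D^+_\La S$.
\item The maps $D_\La^+$ and $D_\La^-$ are inverse to each other.
\end{enumerate}
\end{theorem}
\begin{proof}
By reflection we only consider the sign $+$. Fix $[\alpha,\beta]\subset(a,b)$ and a small $\eps>0$, and put $A=\|q\|_{L^2((\alpha,\beta))}+1$ and $J=(\alpha,\beta-\eps)$.

\emph{Step 1: the potentials of a tail.} Discard finitely many nodes. Group the others into blocks $\ka_j\in[2^m,2^{m+1})$, $m\ge m_0$, with sums of reciprocals $\delta_m$. If enough nodes are discarded, then $2^{m_0}\ge K_A$, $\delta_m\le1$, and
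\begin{equation*}
\sum_{m\ge m_0}(C_0\delta_m+2^{-m/2})<\eps,\qquad\sum_{m\ge m_0}C_A2^{-m/2}\le1 .
\end{equation*}
Apply the remaining steps to $S$. Let $V_m$ be the product of the operators $U_{\ka_j}$ in the $m$th block. Put $\beta_{m_0}=\beta$, $\beta_{m+1}=\beta_m-C_0\delta_m-2^{-m/2}$ and $f_{m_0}=q\chi_{(\alpha,\beta)}$. On $(\alpha,\beta_{m+1})$ let $f_{m+1}$ be the potential reached after the $m$th block, and elsewhere let $f_{m+1}=V_mf_m$. By induction, Lemma \ref{LemBlock} applies to every block and gives
\begin{equation*}
\|f_{m+1}-V_mf_m\|_{L^2(\R)}\le C_A2^{-m/2},\qquad\|f_m\|_{L^2(\R)}\le A .
\end{equation*}
Hence $(V_{m-1}\cdots V_{m_0})^{-1}f_m$ is a Cauchy sequence. The products of the $U_{\ka_j}$ converge strongly, because their multipliers converge pointwise by \eqref{Muntz}. The lemma also covers the steps inside a block, so the whole sequence of potentials converges in $L^2(J)$.

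\emph{Step 2: the Weyl pairs of a tail.} We have $\sum_j\|v_j\|_{L^2(J)}\le C_A\sum_j\ka_j^{-1}$, so
\begin{equation}\label{vsum}
\sum_j|v_j(x_0)|<\infty\quad\text{for a.e.\ }x_0\in J .
\end{equation}
At such a point the products of the matrices \eqref{B} converge locally uniformly in $z$. The product at another point $x$ is obtained by multiplying with transfer matrices of the initial and the current potential. So the convergence is locally uniform on $\C\times J$.

For nonreal $z$ the limit matrix is invertible, and thus the Weyl pairs converge in the Riemann sphere. A limit cannot be identically $\infty$ at a point of $J$. Otherwise the corresponding solution would vanish there, and the imaginary part of its logarithmic derivative would have opposite signs on the two sides of this point. By (N1), the limits satisfy Definition \ref{DefSys} $(i)$, $(ii)$ on $J$. Their difference $M_--M_+$ is nonnegative and strictly decreasing for $z<0$, hence positive. Strictness is preserved for the same reason.

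\emph{Step 3: the full chain.} By Lemma \ref{LemStep} the discarded steps can be applied last, and they are continuous. As $J$ was arbitrary, $(i)$ and $(ii)$ follow.

Let $\La^n$ be $\La$ without its first $n$ terms. The bounds above show that $D^+_{\La^n}S\to S$ as $n\to\infty$. Indeed, the product of the $U_{\ka_j}$ over $\La^n$ tends strongly to $I$, while the sum of the errors and $\sum_j\|v_j\|_{L^2(J)}$ tend to zero. Lemma \ref{LemStep} gives $D^-_{\ka_n}\cdots D^-_{\ka_1}D^+_\La S=D^+_{\La^n}S$. Letting $n\to\infty$ proves $(iii)$.
\end{proof}

\section{Regularization of an arbitrary endpoint}\label{SectReg}

We now come to the main result. By Remark \ref{RemLP}, for a Friedrichs system it concerns ordinary Darboux transforms whose seeds are principal at $b$.

\begin{theorem}\label{ThmReg}
Assume Hypothesis \ref{Hyp} with $a$ finite. Let $S$ be any system, for instance the Friedrichs system of an expression which is nonoscillatory at both endpoints. Then there is a M\"untz sequence $\La$ such that $D_\La^+S$ is regular at $a$. The sum $\sum_j\ka_j^{-1}$ can be made arbitrarily small.
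\end{theorem}
\begin{proof}
Let $a=0$. Fix $\beta_0\in(0,b)$ and $0<\delta\le1$ with $(C_0+2)\delta<\beta_0$. Put $\delta_m=2^{-m}\delta$ and $\beta_m=\beta_{m-1}-(C_0+1)\delta_m$, so that $\beta_m>\delta$ for all $m$. We build $\La$ from blocks. The $m$th block consists of $N_m$ nodes equal to $N_m/\delta_m$. Let $q^{(m)}$ be the potential after $m$ blocks, $q^{(0)}=q$, and
\begin{equation*}
A_m=\|q^{(m)}\|_{L^2((\delta_{m+1},\beta_m))}.
\end{equation*}
Suppose that $m-1$ blocks have been chosen, and let $f=q^{(m-1)}\chi_{(\delta_{m+1},\beta_{m-1})}$. The norm of $f$ may be very large, but it does not depend on $N_m$. By Lemma \ref{LemBlock} and \eqref{Transl},
\begin{equation*}
q^{(m)}\to f(\,\cdot+\delta_m)\quad\text{in }L^2((\delta_{m+1},\beta_m))\text{ as }N_m\to\infty .
\end{equation*}
This limit only involves values of $q^{(m-1)}$ on $(\delta_m,\beta_{m-1})$, so its norm is at most $A_{m-1}$. Choose $N_m$ so large that $A_m\le A_{m-1}+2^{-m}$ and that the new nodes exceed the old ones.

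The resulting sequence satisfies $\sum_j\ka_j^{-1}=\delta$. By Theorem \ref{ThmConv}, $q^{(m)}$ converges in $L^2_{loc}((0,b))$ to the potential $\wh q$ of $D_\La^+S$. Therefore $\|\wh q\,\|_{L^2((x,\delta))}\le A_0+1$ for every $x\in(0,\delta)$.
\end{proof}

A nonoscillatory endpoint at infinity is always in the limit point case \cite{Ha}. Since the expression of any system is nonoscillatory, we obtain the following counterpart of \cite[Thm.~9.2]{PS}.

\begin{corollary}
Let $r^{-1}(-\frac d{dx}p\frac d{dx}+q)$ be nonoscillatory at both endpoints, and suppose that its Liouville transform exists and satisfies Hypothesis \ref{Hyp}. If $\int_a^c\sqrt{r/p}<\infty$, then some chain $D_\La^+$ makes the left endpoint of the Liouville transform regular. Otherwise every such chain leaves it in the limit point case.
\end{corollary}

At an oscillatory endpoint there are no positive seeds, but two steps with complex conjugate energies give a real transform without singularities. We are only interested in a neighborhood $(0,c)$ of the endpoint, so we may replace $q$ by zero on $(c,\infty)$. More generally, let $q$ be real and in $L^2((x,\infty))$ for all $x>0$. For $K>0$ put
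\begin{equation*}
\cD_Kq=q-2\frac{d^2}{dx^2}\ln\int_x^\infty|\psi|^2,
\end{equation*}
where $\psi\not\equiv0$ solves $\tau\psi=iK^2\psi$ and is square integrable at $\infty$.

\begin{theorem}\label{ThmOsc}
For every such $q$ there are a M\"untz sequence $(K_j)$ and $\wh q\in L^2((0,\infty))$ with $\cD_{K_n}\cdots\cD_{K_1}q\to\wh q$ in $L^2((x,\infty))$ for all $x>0$.
\end{theorem}
\begin{proof}
Let $\ka=Ke^{-i\pi/4}$. The Wronskian $W(\psi,\overline\psi)$ is a constant multiple of $\int_x^\infty|\psi|^2$. So $\cD_K$ is the composition of the steps with nodes $\ka$, $\overline\ka$ and exponentially decaying seeds. If $K^{-3/2}\|q\|_{L^2((\alpha,\infty))}$ is small, these seeds are the ones given by Lemma \ref{LemLin}, and hence
\begin{equation*}
\|\cD_Kq-U_{\overline\ka}U_\ka q\|_{L^2((\alpha,\infty))}\le CK^{-3/2}\|q\|^2_{L^2((\alpha,\infty))}.
\end{equation*}
Taking $\alpha$ large, and noting that $\cD_Kq-q$ is continuous, we see that $\cD_K$ preserves our class of potentials.

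The multiplier of $U_{\overline\ka}U_\ka$ is unimodular and equals $e^{i\sqrt2\xi/K}+O(\xi^2/K^2)$. So this operator is a contraction on $L^2((\alpha,\infty))$. For fixed $\alpha,\delta>0$ and $K=\sqrt2N/\delta$ it follows that
\begin{equation}\label{OscBlock}
\max_{n\le N}\|\cD_K^nq-q(\,\cdot+n\delta/N)\|_{L^2((\alpha,\infty))}\to0,\qquad N\to\infty .
\end{equation}
Choose the $m$th block with $\alpha=\delta=2^{-m}$, and with $N$ so large that the nodes increase and the left side of \eqref{OscBlock}, formed with $q^{(m-1)}$, is at most $2^{-m}$. Then $g_m=q^{(m)}(\,\cdot+2^{-m})$ satisfies $\|g_m-g_{m-1}\|_{L^2((0,\infty))}\le2^{-m}$. Let $\wh q=\lim g_m$. For fixed $x$ and large $m$, every potential in the $m$th block differs in $L^2((x,\infty))$ by at most $2^{-m}$ from a translate of $g_{m-1}$ by at most $2^{1-m}$. This proves convergence of the whole sequence.
\end{proof}

\begin{problem}
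Does Theorem \ref{ThmReg} hold with $L^2$ replaced by $L^1$ throughout?
\end{problem}

\section{Relation to boundary functions of type zero}\label{SectType}

We next determine the boundary functions which Theorem \ref{ThmReg} produces.

\begin{definition}
A boundary function $\mu$ has \emph{type zero} if $\mu\equiv\infty$, or if there is no boundary function $\wt\mu\ne\mu$ such that, for some $\eps>0$,
\begin{equation}\label{Close}
\wt\mu(-\ka^2)-\mu(-\ka^2)=O(e^{-\eps\ka}),\qquad\ka\to+\infty .
\end{equation}
\end{definition}

The Weyl function of an interval of positive length never has type zero, since a change of the potential away from the base point changes it only by an exponentially small amount.

\begin{theorem}\label{ThmType}
Let $\wh S$ be a strict system which is regular at $a$, with boundary function $\mu$. Then the following are equivalent:
\begin{enumerate}
\item $\mu$ has type zero;
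\item $\wh S=D_\La^+S$ for some M\"untz sequence $\La$ and some system $S$ whose expression is in the limit point case at $a$.
\end{enumerate}
If $\mu\equiv\infty$, every M\"untz sequence can be used in $(ii)$.
\end{theorem}

Two functions holomorphic in $\Omega$ are said to \emph{agree on $\La$} if their difference divided by $F_\La$ is holomorphic in $\Omega$. We write $\sinc x=x^{-1}\sin x$ and use the inequality
\begin{equation}\label{Sinc}
(1+x^2)\sinc^2(2x)\le1,\qquad x\in\R .
\end{equation}
It is obvious for $x^2\ge1/3$, and for $x^2\le1/3$ it follows from $\sinc^2(2x)\le e^{-4x^2/3}$.

\begin{proof}
$(ii)\Rightarrow(i)$: Suppose that $\wt\mu\ne\mu$ satisfies \eqref{Close}. We first construct a second boundary function which agrees with $\mu$ on $\La$. Let $\rho$, $\wt\rho$ be the measures in the Herglotz representations of $-\mu$, $-\wt\mu$, and put $g=\mu-\wt\mu$, $\nu=\wt\rho-\rho$. The function $g(-\ka^2)$ is polynomially bounded for $|\arg\ka|\le\pi/3$, $|\ka|\ge1$. By the Phragm\'en--Lindel\"of principle, $g(\pm iy)=O(e^{-\eps\sqrt y})$ as $y\to\infty$, after decreasing $\eps$. Define the entire function $h$ by
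\begin{equation*}
h(k^2)=\eta\,k^4F_\La(k^2)\sinc^{2n+8}(\eps'k)\prod_{j>n}\sinc^2(2k/\ka_j).
\end{equation*}
Choose first $n$ large and then $\eps'>0$ small, so that the exponential type in $k$ is less than $\eps$. By \eqref{Sinc}, $h(\la)=O(\la^{-2})$ as $\la\to+\infty$, and $0\le h\le1$ on $[0,\infty)$ if $\eta>0$ is small. The Herglotz representation of $g$ shows that
\begin{equation*}
h(z)g(z)-\int\frac{h(\la)\,d\nu(\la)}{\la-z}
\end{equation*}
is entire of order at most $1/2$. It tends to zero along the imaginary axis, hence vanishes identically. Thus $\mu_1=\mu-hg$ is a boundary function, with measure $(1-h)\rho+h\wt\rho\ge0$. It differs from $\mu$ and agrees with $\mu$ on $\La$. Moreover $|hg|\le\int\la^{-1}h\,d|\nu|=O(\eta)$ on $(-\infty,0)$, while $\mu-\wh M_+(\,\cdot\,,a)$ has a positive lower bound there by strictness. So for small $\eta$ the function $\mu_1$ defines a system $\wh S_1$ with the same $\wh q$ and $\wh M_+$ as $\wh S$.

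The functions $M_-(\,\cdot\,,x)$ of $\wh S$ and $\wh S_1$ agree on $\La$ for every $x$. By \eqref{Diff}, a step $D_\ka^-$ lowers the order of agreement at $-\ka^2$ by one and preserves it elsewhere. So the two chains $D_\La^-$ use the same seeds throughout. Hence $S=D_\La^-\wh S$ and $D_\La^-\wh S_1$ have the same $q$ and $M_+$. They are different systems, because $D_\La^-$ is injective. By Lemma \ref{LemLC}, $S$ is in the limit circle case at $a$, a contradiction.

$(i)\Rightarrow(ii)$: Let $\mu\not\equiv\infty$ and $c=-\wh M_+(-1,a)$. Let $\mathcal B$ be the set of boundary functions $\wt\mu\not\equiv\infty$ with $\wt\mu>\wh M_+(\,\cdot\,,a)$ on $(-\infty,0)$. By monotonicity $\wt\mu+c>0$ on $(-\infty,0)$. By (N2), the function
\begin{equation*}
r_{\wt\mu}(\ka)=\frac{\wt\mu(-\ka^2)+c-\ka}{\wt\mu(-\ka^2)+c+\ka},\qquad\re\ka>0,
\end{equation*}
is bounded by $1$. Fix $\delta>0$, and suppose that $\mu_N\in\mathcal B$ agrees with $\mu$ to order $N$ at $-(N/\delta)^2$. The Schwarz lemma gives
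\begin{equation*}
|r_{\mu_N}(\ka)-r_\mu(\ka)|\le2\Big|\frac{N-\delta\ka}{N+\delta\ka}\Big|^N\to2e^{-2\delta\re\ka},\qquad N\to\infty .
\end{equation*}
Since $\mu(-\ka^2)=O(\ka^2)$, we have $1-r_\mu(\ka)\ge c'/\ka$ for large $\ka>0$, with $c'>0$. So every limit point of $(r_{\mu_N})$ corresponds to a boundary function which satisfies \eqref{Close}. By $(i)$ this function is $\mu$.

Consequently, for $\delta_m=2^{-m}$ we can choose increasing $N_m$ with the following property: agreement of $\wt\mu\in\mathcal B$ with $\mu$ to order $N_m$ at $-(N_m/\delta_m)^2$ implies $|r_{\wt\mu}-r_\mu|\le1/m$ on the disk $|\ka-1|\le1/2$. Let $\La$ contain each $N_m/\delta_m$ exactly $N_m$ times. Then $\mu$ is the only element of $\mathcal B$ which agrees with $\mu$ on $\La$. If $\mu\equiv\infty$, let $\La$ be arbitrary.

Put $S=D_\La^-\wh S$ and suppose that it is in the limit circle case at $a$. Lemma \ref{LemLC} gives a system $\wt S\ne S$ with the same $q$ and $M_+$. Then $D_\La^+\wt S\ne\wh S$ has the same $\wh q$ and $\wh M_+$ as $\wh S$, so its boundary function $\wt\mu$ differs from $\mu$. By \eqref{Diff}, each step $D_\ka^+$ multiplies the difference of the two functions $M_-$ by $z+\ka^2$ and by a factor holomorphic in $\Omega$. In the limit they therefore agree on $\La$. Evaluate the Wronskian of the corresponding solutions at $a$. If exactly one of $\mu$, $\wt\mu$ were $\infty$, it would have no zeros in $\Omega$. So both are finite, and they agree on $\La$. This contradicts the choice of $\La$.
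\end{proof}

\begin{corollary}\label{CorType}
If $S$ is a Friedrichs system and $D_\La^+S$ is regular at $a$, then its boundary function has type zero.
\end{corollary}
\begin{proof}
By Remark \ref{RemLP}, $D_1^-S$ is in the limit point case at $a$. Now apply Theorem \ref{ThmType} to the chain obtained by adding the node $1$ to $\La$.
\end{proof}

\section{The density of a regularizing chain}\label{SectDens}

Let $S$ be a Friedrichs system on $(0,b)$. Let $\psi(z,\,\cdot\,)$ satisfy the condition at $b$, and write $\psi_0=\psi(0,\,\cdot\,)$. We ask which chains lead to the limit circle case, the notion of regularization used in \cite{PS}.

Recall that $\tau$ has the \emph{trace class property} at $0$ if its Friedrichs realizations on $(0,x)$, $x<b$, have trace class resolvents. Denote their eigenvalues by $\la_n(x)$. In this case there is an entire solution $\varphi(z,x)=\sum_n\varphi_n(x)z^n$, principal at $0$ for real $z$, with
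\begin{equation}\label{Prod}
\varphi(z,x)=\varphi_0(x)\prod_n\Big(1-\frac z{\la_n(x)}\Big),\qquad\sum_n\frac1{\la_n(x)}=\int_0^x\varphi_0(t)^2\int_t^x\varphi_0^{-2}\,dt .
\end{equation}
See \cite[Sects.~3, 4]{PS} for the solution and \cite[Sect.~3]{Ko} for these formulas, stated there for the equivalent string. There is a measure $\rho$ such that $g\mapsto\wh g(\la)=\int\varphi(\la,x)g(x)dx$ is unitary from $L^2((0,b))$ onto $L^2(\rho)$ and diagonalizes $H$ \cite{GZ,KST1}. We normalize $W(\psi,\varphi)=1$.

\begin{theorem}\label{ThmCrit}
Let $(k_j)$ be a strictly increasing M\"untz sequence, and let $\La$ contain each $k_j$ twice. Let $d(x)$ be the distance in $L^2((x,b))$ from $\psi_0$ to the span of the functions $\psi(-k_j^2,\,\cdot\,)$.
\begin{enumerate}
\item $D_\La^+S$ is in the limit circle case at $0$ if and only if $\sup_{x>0}d(x)<\infty$.
\item This holds if $\tau$ has the trace class property at $0$ and $\int F_\La^{-1}d\rho<\infty$.
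\item If it holds, then there is a constant $C$ such that
\begin{equation*}
\|\psi_0\|_{L^2((x,b))}\le C\prod_{j=1}^n\Big(1+\frac{36n^2}{x^2k_j^2}\Big)\quad\text{whenever }n\ge1,\ \sum_{j>n}\frac1{k_j}\le\frac x{12}.
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
Put $G(z)=\prod_j(1+z/k_j^2)$, so that $F_\La=G^2$.

$(i)$ Let $u=\psi(-k_1^2,\,\cdot\,)$ and $y=\psi(z,\,\cdot\,)$. Then $W(u,y)(x)=(z+k_1^2)\int_x^buy$. It follows that the two steps with node $k_1$ map $y$ to $-(1+z/k_1^2)Ty$, where $Ty=y-u\int_x^buy\big/\int_x^bu^2$. Differentiation shows that
\begin{equation*}
\int_x^bTy_1\,Ty_2=\int_x^by_1y_2-\frac{\int_x^buy_1\int_x^buy_2}{\int_x^bu^2}.
\end{equation*}
Thus a double step acts on inner products as the projection onto the orthogonal complement of $u$. We iterate this and let the number of steps tend to infinity. The image $\wh\psi_0$ of $\psi_0$ under $P_\La$ then satisfies $\int_x^c\wh\psi_0^{\,2}=d(x)^2-d(c)^2$. The solution belonging to $\wh M_-(0,\,\cdot\,)$ is linearly independent of $\wh\psi_0$, and it is square integrable near $0$ by \eqref{L2}. This proves $(i)$.

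$(ii)$ Let $g\in L^2((0,b))$ be real and vanish on $(0,x)$. Put $\Gamma(z)=\int g\,\psi(z,\,\cdot\,)$, and suppose that $\Gamma(-k_j^2)=0$ for all $j$. We claim that
\begin{equation*}
e(z)=\frac{\Gamma(z)}{G(z)}-\int\frac{\wh g(\la)\,d\rho(\la)}{G(\la)(\la-z)}
\end{equation*}
vanishes. For real $f\in L^2$ supported in $(0,x]$, the Green's function of $H$ gives $\wh f(z)\Gamma(z)=\int(\la-z)^{-1}\wh f\,\wh g\,d\rho$. Hence
\begin{equation*}
\wh f(z)G(z)e(z)=\int\frac{\wh f(\la)G(\la)-\wh f(z)G(z)}{\la-z}\,\frac{\wh g(\la)}{G(\la)}\,d\rho(\la).
\end{equation*}
By \eqref{Prod}, both $\wh fG$ and the right side are entire of exponential type zero. The functions $\wh f$ have no common zero, and $e$ is holomorphic at the zeros of $G$. So $e$ is entire, and of exponential type zero as a quotient of such functions.

For $f=\varphi_0\chi_{(0,x)}$ we have $\wh f(z)=\varphi_0(x)\varphi(z,x)(M_-(0,x)-M_-(z,x))/z$. The last quotient is a nonzero Herglotz function, so $|\wh f(iy)|\ge c/|y|$ for large $|y|$. Thus $\Gamma(iy)=O(1)$ and $e(iy)\to0$ as $y\to\pm\infty$, which forces $e=0$. At $z=0$ this gives $|\Gamma(0)|\le\|g\|\,\|(\la G)^{-1}\|_{L^2(\rho)}$. By duality, $d(x)$ is bounded.

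$(iii)$ Define
\begin{equation*}
\Phi(k^2)=G(k^2)\sinc^2\Big(\frac{xk}8\Big)\sinc^{2n}\Big(\frac{xk}{6n}\Big)\prod_{j>n}\sinc^2\Big(\frac{2k}{k_j}\Big).
\end{equation*}
By \eqref{Sinc}, for real $k$ this is at most $\Pi\sinc^2(xk/8)$, where $\Pi$ is the product in $(iii)$. Its exponential type in $k$ is at most $x'=11x/12$. So $\Phi(k^2)=\int_0^{x'}\phi(t)\cos(tk)dt$ with a bounded function $\phi$.

Let $g_0\in C_0^\infty((x,b))$. By finite propagation speed, $w(t)=\cos(t\sqrt H)g_0$ vanishes on $(0,x-t)$. For $t\le x'$ the integral $\int w(t)\psi(z,\,\cdot\,)$ therefore solves $\ddot\zeta=-z\zeta$ with $\dot\zeta(0)=0$. It follows that $g=\Phi(H)g_0$ vanishes on $(0,x/12)$ and that $\int g\,\psi(z,\,\cdot\,)=\Phi(z)\int g_0\psi(z,\,\cdot\,)$. As $\Phi(-k_j^2)=0$ and $\Phi(0)=1$, we obtain $|\int g_0\psi_0|\le d(x/12)\,\Pi\,\|g_0\|$.
\end{proof}

\section{Weyl asymptotics in case of infinite regularization index}\label{SectWeyl}

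Let $H_c$ be the Friedrichs realization on $(a,c)$. If its spectrum is discrete, let $N_c(\la)$ be the number of its eigenvalues up to $\la$. For a boundary function $\mu$, let $\rho_\mu$ be the measure of $-\mu$, with $\rho_\infty=0$, and let $N_\mu(\la)$ be the number of points in $\supp\rho_\mu\cap[0,\la]$.

\begin{theorem}\label{ThmCount}
Let $S$ be a strict system on $(0,b)$ whose function $M_-$ belongs to the Friedrichs condition at $0$. Suppose that $D_\La^+S$ is regular at $0$, with boundary function $\mu$, and let $c\in(0,b)$.
\begin{enumerate}
\item The essential spectrum of $H_c$ is the set of accumulation points of $\supp\rho_\mu$. The absolutely continuous parts of $\rho_\mu$ and of the spectral measure of $H_c$ are equivalent.
\item If the spectrum is discrete, then
\begin{equation*}
N_c(\la)=\frac c\pi\sqrt\la+N_\mu(\la)+o(\sqrt\la),\qquad\la\to\infty .
\end{equation*}
\end{enumerate}
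\end{theorem}
\begin{proof}
$(i)$ The Weyl function of $H_c$ at $c$ is $-M_-(\,\cdot\,,c)$. It is related to $\mu$ by a M\"obius map, composed of $P_\La(z,c)$ and a transfer matrix of $\wh q$. This map has real entire coefficients, and its determinant $F_\La$ is positive on $[0,\infty)$. So the two functions extend meromorphically across the same intervals, and they have nonreal boundary values on the same set, up to a null set.

$(ii)$ Let $k\ge1$, and represent $M_-(\la,x)=y'/y$, $0\le\la\le k^2$, by a continuous nonzero real vector $(ky,y')$. Its argument is monotone in $\la$. Up to an error of at most $1$, the number of poles in $[0,k^2]$ is the increment of this argument divided by $\pi$.

Across an interval of length $L$ on which the potential is integrable, the Pr\"ufer equation shows that the argument advances by $Lk+O(1)$ at $\la=k^2$, and by $O(1)$ at $\la=0$. Hence $\wh M_-(\,\cdot\,,c)$ has $ck/\pi+N_\mu(k^2)+O(1)$ poles in $[0,k^2]$. For the same reason it suffices to prove $(ii)$ for one $c$. We choose $c$ such that \eqref{vsum} holds there for a tail of $\La$.

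A single step changes the number of poles by at most one, because the solutions of $M_-=t$ interlace with the poles of $M_-$. So the finitely many steps outside the tail are negligible, and so are the $o(k)$ steps of the tail with $\ka_j\le C_1k$, for any fixed $C_1$. In the coordinates $(ky,y')$, each remaining matrix \eqref{B} is $I+O(k/\ka_j+|v_j(c)|)$, uniformly for $0\le\la\le k^2$. For large $C_1$ and $k$ these matrices are within $1/2$ of $I$. Together they change the argument by at most
\begin{equation*}
C\sum_{\ka_j>C_1k}\Big(\frac k{\ka_j}+|v_j(c)|\Big)=o(k).\qedhere
\end{equation*}
\end{proof}

For a general expression $r^{-1}(-\frac d{dx}p\frac d{dx}+q)$ with $p,r>0$ and $1/p,q,r\in L^1_{loc}$, put $L(x,c)=\int_x^c\sqrt{r/p}$. We say that \emph{Weyl asymptotics hold at $a$} if $L(a,c)<\infty$ and $N_c(\la)\sim\pi^{-1}L(a,c)\sqrt\la$. The solution $\varphi$ and the product in \eqref{Prod} are available in this generality.

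\begin{corollary}\label{CorWeyl}
For such an expression, nonoscillatory at $a$ and normalized by $H_c>0$, the following are equivalent:
\begin{enumerate}
\item Weyl asymptotics hold at $a$;
\item the trace class property holds at $a$, and
\begin{equation*}
\lim_{x\to a^+}\,\limsup_{n\to\infty}\,n^2\Big|\frac{\varphi_n(x)}{\varphi_0(x)}\Big|^{1/n}=0 .
\end{equation*}
\end{enumerate}
In the setting of Theorem \ref{ThmCount} they are also equivalent to
\begin{enumerate}[resume]
\item $\mu$ is meromorphic with $N_\mu(\la)=o(\sqrt\la)$, or $\mu\equiv\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The equivalence of $(i)$ and $(iii)$ is immediate from Theorem \ref{ThmCount}. Both $(i)$ and $(ii)$ imply the trace class property, so we may assume it. Put $\Delta(x)=\limsup_{\la\to\infty}N_x(\la)/\sqrt\la$. Decoupling at $x$ and the Weyl asymptotics of the regular problem on $(x,c)$ \cite{Ze} give
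\begin{equation*}
N_c(\la)=N_x(\la)+\pi^{-1}L(x,c)\sqrt\la+o(\sqrt\la).
\end{equation*}
So $(i)$ holds if and only if $\Delta(x)\to0$ as $x\to a^+$. Let $\sigma(x)$ be the type of $\varphi(\,\cdot\,,x)$ with respect to the order $1/2$. The product in \eqref{Prod} gives $\Delta(x)\ln2\le\sigma(x)\le\pi\Delta(x)$. It remains to use the formula $\sigma(x)=\frac2e\limsup_nn|\varphi_n(x)/\varphi_0(x)|^{1/(2n)}$, see \cite{Le}.
\end{proof}

\section{Examples}\label{SectEx}

\subsection{Inverse power potentials}
Suppose that $c_1x^{-s}\le q(x)\le c_2x^{-s}$ near $0$, with $c_1,c_2>0$ and $s>2$. This includes the Mie-type potentials of \cite[Sect.~11.3]{PS}, whose index is infinite. In Theorem \ref{ThmCrit} take
\begin{equation*}
k_j=\theta j^\gamma,\quad\theta>0,\ \gamma>1,\qquad\text{and put}\quad\gamma_0=\frac s{s-2}.
\end{equation*}
\emph{The chain leads to the limit circle case if $\gamma<\gamma_0$, or if $\gamma=\gamma_0$ and $\theta$ is small. It does not if $\gamma>\gamma_0$, or if $\gamma=\gamma_0$ and $\theta$ is large.}

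To see this, compare with the Bessel solutions for $c_ix^{-s}$, which gives $\varphi_0'/\varphi_0\asymp x^{-s/2}$ as $x\to0$. With $X=x^{1-s/2}$ it follows that
\begin{equation*}
-\ln\|\varphi_0\|_{L^2((0,x))}\asymp X,\qquad\ln\|\psi_0\|_{L^2((x,b))}\asymp X,\qquad\sum_n\la_n(x)^{-1}\le Cx^{1+s/2}.
\end{equation*}
Moreover $\la_1(t)\ge2R$ for $t\le x$, where $R=c_1x^{-s}/2$. So \eqref{Prod} gives $\varphi(\la,t)\ge e^{-CX}\varphi_0(t)$ for $0\le\la\le R$ and $t\le x$. Parseval's identity for $\varphi_0\chi_{(0,x)}$ yields $\rho([0,R])\le e^{C'X}$, that is, $\ln\rho([0,k^2])\le C''k^{1/\gamma_0}$ for large $k$. On the other hand $\ln F_\La(k^2)\ge(k/\theta)^{1/\gamma}-1$. The first claim now follows from Theorem \ref{ThmCrit} $(ii)$.

In Theorem \ref{ThmCrit} $(iii)$ we can take $n=\lceil C_\gamma(\theta x)^{-1/(\gamma-1)}\rceil$. Then $n/(xk_j)\le C(n/j)^\gamma$, so the product is at most $e^{Cn}$, with $C$ depending only on $\gamma$. The limit circle case thus requires $X\le C(\theta x)^{-1/(\gamma-1)}$ for small $x$, with $C$ independent of $\theta$. Since $X=x^{-1/(\gamma_0-1)}$, this proves the second claim.

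\subsection{The Dirichlet condition}
Let $\wh S$ be the Friedrichs system of $\wh q\equiv1$ on $(0,\infty)$, and let $S=D_\La^-\wh S$ for any M\"untz sequence $\La$. By Theorem \ref{ThmType}, $S$ is in the limit point case at $0$, and by Theorem \ref{ThmCount} it has Weyl asymptotics. The system $D^+_{\ka_n}\cdots D^+_{\ka_1}S=D^-_{\La^n}\wh S$ is still in the limit point case for every $n$. All seeds of these steps are nonprincipal at $0$, so $\ell_0=\infty$ by \cite[Thm.~9.1]{PS}. Nevertheless the full chain turns $S$ into a constant potential with the Dirichlet condition.

\subsection{Prescribed spectrum at an endpoint}
Let $\nu$ be a measure on $[2,\infty)$ with $\int e^{\sqrt\la}d\nu<\infty$, and put
\begin{equation*}
\mu(z)=\nu(\R)-\int\frac{d\nu(\la)}{\la-z}.
\end{equation*}
A boundary function satisfying \eqref{Close} has the same asymptotic expansion, so its measure has the same moments as $\nu$. By Hardy's criterion for the Stieltjes moment problem, the measures coincide. Thus $\mu$ has type zero. Together with $\wh q\equiv1$ on $(0,\infty)$ it defines a strict system, so Theorem \ref{ThmType} gives a limit point endpoint whose spectrum is described by $\nu$ as in Theorem \ref{ThmCount}.

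Every locally finite measure on $[2,\infty)$ is equivalent to such a $\nu$. An absolutely continuous $\nu$ gives a semibounded operator on a finite interval with absolutely continuous spectrum, a phenomenon discovered by Pearson \cite{Pe}. A discrete $\nu$ gives any prescribed excess over Weyl asymptotics, up to $o(\sqrt\la)$.

\appendix
\section{Proof of Lemma \ref{LemBlock}}\label{App}

Below, $o(\,\cdot\,)$ refers to $K\to\infty$ with $A$ fixed. Note that $N\le2K\delta$.

We first run the chain for $f$ on the whole line. Put $f_0=f$ and $f_n=f_{n-1}-2s_n'$, where $s_n$ is the solution given by Lemma \ref{LemLin} for $f_{n-1}$ and $\ka_n$. The operators $U_{\ka_n}$ are unitary, so for large $K$ induction gives
\begin{equation}\label{Ref}
\|f_n-U_{\ka_n}\cdots U_{\ka_1}f\|_2\le Cn(A+1)^2K^{-3/2}\le2C(A+1)^2K^{-1/2}\le1 .
\end{equation}
In addition $\|s_n+\ka_n\|_\infty=o(1)$ and $\|s_n+\ka_n\|_2\le C(A+1)/\ka_n$.

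We now compare $q_n$ with $f_n$. Let $\eta=1/512$ and $x_n=\beta-C_1n/K$, where the absolute constant $C_1\ge32$ is fixed below, and put $C_0=2C_1$. Then $x_N>\beta'$. We claim that
\begin{equation}\label{Claim}
|q_n(x)-f_n(x)|\le\eta K^2e^{-K(x_n-x)/4}\quad\text{for a.e.\ }x\in(\alpha,x_n).
\end{equation}
This is trivial for $n=0$. Assume it for some $n<N$. Write $\ka=\ka_{n+1}$, $s=s_{n+1}$, and let $t=M_+(-\ka^2,\,\cdot\,)$ be taken in the system reached after $n$ steps. Put $l=16/K$ and $y=x_n-l$.

If $w$ is a real solution of $w'=g-w^2$, then $\int(\phi'^2+g\phi^2)=\int(\phi'-w\phi)^2+[w\phi^2]$ on any compact interval. Taking $\phi$ linear, with $\phi(y)=1$ and $\phi(y\mp l)=0$, we get
\begin{equation*}
w(y)\le\frac1l+\int_{y-l}^y|g|,\qquad-w(y)\le\frac1l+\int_y^{y+l}|g| .
\end{equation*}
Apply the first bound to $w=M_+(-1,\,\cdot\,)\ge t$, with $g=q_n+1$. By \eqref{Claim} it gives $t(y)\le K/16+16\eta K+o(K)\le K/8$. Apply the second bound to $w=t$, with $g=q_n+\ka^2$. It gives $t(y)\ge-65K$. This is the only information we need about the system to the right of $x_n$.

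The difference $D=t-s$ solves
\begin{equation*}
D'=(q_n-f_n)-(2s+D)D,\qquad-66K<D(y)<\tfrac54\ka .
\end{equation*}
Since $s=-\ka+o(1)$ and $|q_n-f_n|\le\eta K^2$, the right side of the equation is positive when $D$ is near $\frac54\ka$, and negative when $D$ is near $-66K$. So $D$ stays between these two values on $(\alpha,y]$, and there $2s+D\le-K/2$. Integrating the equation to the left, we find
\begin{equation}\label{Dbound}
|D(x)|\le66Ke^{-K(y-x)/2}+\int_x^ye^{-K(x'-x)/2}|q_n-f_n|\,dx'\le67Ke^{-K(y-x)/4}.
\end{equation}
By \eqref{Step}, $q_{n+1}-f_{n+1}=2D(2s+D)-(q_n-f_n)$. On $(\alpha,y)$ this is bounded by $C_2K^2e^{-K(y-x)/4}$, with an absolute constant $C_2$. If $C_1$ is chosen so that $C_2e^{-(C_1-16)/4}\le\eta$, we obtain \eqref{Claim} for $n+1$.

The interval $(\alpha,\beta')$ ends at least $K^{-1/2}$ to the left of $x_N$. So the right sides of \eqref{Claim} and \eqref{Dbound} have norms $O(K^2e^{-\sqrt K/4})$ in $L^2((\alpha,\beta'))$. Together with \eqref{Ref} and the bound for $s_n+\ka_n$, this proves the lemma.\qed

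\end{document}
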